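\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\A}{{\mathbb A}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\Spec}{{\rm Spec}\,}

\begin{document}

\title{Formal Arcs via a Change of Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $k$ be a field, $X$ a $k$-scheme of finite type, and $\cL(X)$ its
arc scheme.  Take an arc $\gamma : \Spec k[[t]] \to X$ whose generic
point lands in the smooth locus of $X$, and write $\cL(X)_\gamma$ for
its formal neighborhood.  We assume that $\gamma(0)$ is not an
isolated point of $X$; otherwise $\cL(X)_\gamma$ is just $\Spec k$.
Let $D^\infty$ be a countably infinite product of formal discs
$D = {\rm Spf}\, k[[t]]$.  This note gives a short proof of the
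theorem of Grinberg and Kazhdan.

\begin{thm}\label{main}
One can find a $k$-scheme $Y$ of finite type and a $k$-point $y$ of
$Y$ whose formal neighborhood $Y_y$ satisfies
$$\cL(X)_\gamma \cong Y_y \times D^\infty.$$
\end{thm}

Here is the idea.  Let $f(z) = 0$ be equations for $X$, and let $h$ be
a maximal minor of their Jacobian matrix which does not vanish along
$\gamma$.  One explicit change of variables identifies $X$ times an
affine space, formally near $(\gamma(0), 0)$, with the scheme
\begin{equation}\label{linear}
f(z) = h(z)^2 \, w.
\end{equation}
These equations are {\it linear} in $w$.  A deformation of
$(\gamma, 0)$ on (\ref{linear}) is therefore just a series $z(t)$ such
that $h(z)^2$ divides $f(z)$, and for such series the theorem is
division with remainder.  The extra affine space is then removed by
linear algebra.

The resulting $Y$ is easy to describe.  Put $Z = \{ f = h^2 = 0 \}$,
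and let $e$ be the order of $h^2$ along $\gamma$.  Then $Y$ can be
taken to be {\it the space of pairs consisting of an effective divisor
$E \subset \A^1$ of degree $e$ and a map $E \to Z$.}

Theorem \ref{main} began as a conjecture of Drinfeld.  Grinberg and
Kazhdan [GK] proved it over ${\mathbb C}$.  Drinfeld [Dr1], [Dr2],
building on an idea of Finkelberg and Mirkovi\'c [FM], then found a
much shorter proof that works over any field.  His is the simplest
earlier proof known to us, and it underlies the extensions in [Bo],
[Ng], [Ch].  Bruschek and Hauser [BH] and Hauser and Woblistin [HW]
deduce the theorem from linearization theorems for maps between spaces
of power series.

The core of Drinfeld's proof is a lifting lemma.  He splits the
variables into two groups and truncates them modulo different powers
of a Weierstrass polynomial.  He imposes congruences involving the
adjugate of the Jacobian matrix, and checks that they are well
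defined.  He then lifts their solutions to arcs by Newton's method,
inducting on the order of nilpotence of the base ring.  The proof
below needs neither this auxiliary system nor the lifting lemma.  The
only nonlinear map it has to invert is a change of finitely many
variables over $k$, for which the ordinary inverse function theorem is
enough.  The cost is the extra affine space, and removing it amounts
to choosing a basis inside a spanning set.

Several ingredients are borrowed.  The choice of equations in Step 1
is taken from [Dr1].  So is the use of a Weierstrass polynomial as a
coordinate in Step 3, which extends the introductory example of that
paper.  The Taylor expansion in Lemma \ref{change} is the one behind
Newton's method and Tougeron's implicit function theorem [To]; related
substitutions occur in [BH], [HW], and in the Newton groupoids of
[Dr2].  Isomorphisms with a factor $D^\infty$ on both sides appear in
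[Ng].  General results on cancelling formal discs, due to Gabber and
to Bourqui and Sebag, can be found in [BS1], [BS2]; we do not use
them.  What we have not seen elsewhere is the reduction of the theorem
to (\ref{linear}), and the description of $Y$ that it gives.

Section 2 contains the change of variables and two standard facts of
linear algebra.  Section 3 proves the theorem, and Section 4 computes
$Y$ in two cases.  We quote only the Jacobian criterion for smoothness
and the inverse function theorem for formal power series in finitely
many variables.

\vspace{.1in}

\noindent
{\bf Conventions.}  As in [Dr1], a {\it test-ring} is a commutative
local $k$-algebra $A$ with residue field $k$ and nilpotent maximal
ideal $\fm$.  This includes the test-rings of [GK].  Formal
neighborhoods are regarded as functors on test-rings, and a bar
denotes reduction modulo $\fm$.  Thus $\cL(X)_\gamma(A)$ is the set of
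$z \in X(A[[t]])$ with $\bar z = \gamma$, and $D^I(A) = \fm^I$ for any
index set $I$.  We write $\fm[[t]]$ for the set of series with all
coefficients in $\fm$, and $\fm[[t]]^r$ for the set of $r$-tuples of
them.

\section{Changes of Coordinates}

Let $f = (f_1, \dots, f_l)$ be a column of polynomials over $k$ in
$z = (z_1, \dots, z_N)$, with Jacobian matrix $f'$.  Suppose we are
given a polynomial $h$ and an $N \times l$ matrix of polynomials $G$
such that
\begin{equation}\label{cramer}
f' \, G = h \cdot {\rm Id}.
\end{equation}
Take new variables $v = (v_1, \dots, v_l)$, and put
$\tilde z = z + h(z) \, G(z) \, v$.

\begin{lemma}\label{change}
There is a $w \in k[[z,v]]^l$ such that $(z,v) \mapsto (\tilde z, w)$
is an automorphism of the formal neighborhood of the origin in
$\A^N \times \A^l$, equal to the identity on $\{ v = 0 \}$, and
\begin{equation}\label{identity}
f(\tilde z) - h(\tilde z)^2 \, w = f(z).
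\end{equation}
Moreover, $h(\tilde z)$ is $h(z)$ times a unit of $k[[z,v]]$.
\end{lemma}

\noindent
{\bf Proof:}  Expand in powers of $\tilde z - z = hGv$.  By
(\ref{cramer}),
$$f(\tilde z) = f(z) + h(z)^2 \, (v + Q), \qquad
h(\tilde z) = h(z) \, u,$$
where $Q$ and $u$ are polynomial in $(z,v)$, all terms of $Q$ have
degree at least $2$ in $v$, and $u(z,0) = 1$.  Set
$w = u^{-2} (v + Q)$.  Then (\ref{identity}) holds, and $w(z,0) = 0$.
The map $(z,v) \mapsto (\tilde z, w)$ has the invertible linear part
$(z,v) \mapsto (z + h(0) G(0) v, \, v)$, so it is an automorphism by
the inverse function theorem.
\hfill$\Box$

\vspace{.1in}

Our other changes of coordinates are linear.  Fix a test-ring $A$.  By
a {\it matrix} $P : A^I \to A^J$ we mean a possibly infinite matrix
over $A$ with finitely many non-zero entries in each row.  Products of
such matrices are again of this kind.  Multiplication by a power
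series, written in terms of coefficients, is an example.  For
$\Sigma \subset J$, let $P_\Sigma : A^I \to A^\Sigma$ consist of the
rows indexed by $\Sigma$.

\begin{lemma}\label{rows}
If $\bar P : k^I \to k^J$ is injective, then there is a subset
$\Sigma \subset J$, depending only on $\bar P$, such that $P_\Sigma$
has an inverse matrix.  If $\bar P$ is bijective, then $\Sigma = J$.
\end{lemma}

\noindent
{\bf Proof:}  The rows of $\bar P$ lie in $V = \bigoplus_I k$.  No
non-zero element of $V^* = k^I$ kills them all, so they span $V$.  Let
$\Sigma$ index a basis chosen among them.  Then $\bar P_\Sigma$ is a
change-of-basis matrix, so it is invertible.  Hence
$P_\Sigma = \bar P_\Sigma (1 - M)$ for a matrix $M$ with entries in
$\fm$, and $1 - M$ is invertible because $M$ is nilpotent.  If
$\bar P$ is also surjective, its rows are independent, and
$\Sigma = J$.
\hfill$\Box$

\vspace{.1in}

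The classical Weierstrass theorems over $A$ follow at once.

\begin{lemma}\label{weier}
Let $H \in A[[t]]$, with $\bar H$ of finite order $e$.

(i)  Each element of $A[[t]]$ is uniquely of the form $p + H \xi$,
where $p \in A[t]$ has degree $< e$ and $\xi \in A[[t]]$.  The map
sending it to $(p, \xi)$ is given by a matrix.  In particular, $H$ is
not a zero-divisor.

(ii)  The ideal $(H)$ contains exactly one monic polynomial $q$ of
degree $e$.  It satisfies $\bar q = t^e$ and $(q) = (H)$.
\end{lemma}

\noindent
{\bf Proof:}  The map $(p, \xi) \mapsto p + H\xi$ is bijective modulo
$\fm$, so Lemma \ref{rows} gives (i).  Now write $t^e = p + H \xi$.
By (i), the only monic polynomial of degree $e$ in $(H)$ is
$q = t^e - p = H\xi$.  Reducing modulo $\fm$ shows that $\bar p = 0$
and that $\bar \xi$ is a unit.  Hence $\xi$ is a unit.
\hfill$\Box$

\section{Proof of Theorem \ref{main}}

The argument has four steps.  We abbreviate $\cL(X)_\gamma$ to $L$.
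All maps below are natural in the test-ring $A$.

\vspace{.1in}

\noindent
{\bf Step 1: Choosing the equations.}
Since $A[[t]]$ is local, we may replace $X$ by an affine neighborhood
of $\gamma(0)$.  So let $X \subset \A^N$ be closed, with ideal $\fa$,
and let $\gamma(0) = 0$.  Let $\eta \in X$ be the image of the generic
point under $\gamma$, and let $N - l$ be the dimension of $X$ near
$\eta$.  Then $l < N$, since otherwise $\eta = \gamma(0)$ would be an
isolated point.

As $X$ is smooth at $\eta$, the Jacobian criterion [BLR, \S 2.2,
Prop.~7] provides $f_1, \dots, f_l \in \fa$ which generate $\fa$ near
$\eta$ and whose Jacobian matrix has rank $l$ at $\eta$.  In other
words, there are a polynomial $c$ and an $l \times l$ minor $h$ of
$f'$ such that
$$c \, \fa \subset (f_1, \dots, f_l), \qquad c(\gamma) \neq 0, \qquad
h(\gamma) \neq 0.$$
Cramer's rule gives a $G$ satisfying (\ref{cramer}).  If
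$z \in A[[t]]^N$ and $\bar z = \gamma$, then $c(z)$ is not a
zero-divisor, by Lemma \ref{weier}.  So $f(z) = 0$ forces all of $\fa$
to vanish at $z$, and
$$L(A) = \{ z \in A[[t]]^N \; | \; \bar z = \gamma, \;\; f(z) = 0 \}.$$

\vspace{.1in}

\noindent
{\bf Step 2: From equations to divisibility.}
Define
$$T(A) = \{ z \in A[[t]]^N \; | \; \bar z = \gamma, \;\;
h(z)^2 \mbox{ divides each } f_i(z) \}.$$

\begin{lemma}\label{tube}
The formula $\Phi(z,v) = z + h(z) \, G(z) \, v$ defines a bijection
$$\Phi : L(A) \times \fm[[t]]^l \to T(A).$$
\end{lemma}

\noindent
{\bf Proof:}  Some power of the maximal ideal of $A[[t]]$ lies in
$(t)$, so power series over $k$ can be evaluated on its elements.  The
automorphism of Lemma \ref{change} and its inverse therefore act on
$(N+l)$-tuples of such elements.  They commute with reduction modulo
$\fm$ and fix $(\gamma, 0)$, so they permute the tuples which reduce
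to $(\gamma, 0)$.  By (\ref{identity}), the tuples $(z,v)$ with
$f(z) = 0$ correspond to the tuples $(\tilde z, w)$ with
$f(\tilde z) = h(\tilde z)^2 w$.

The latter are the same as points $\tilde z \in T(A)$.  Indeed, $w$ is
determined by $\tilde z$ because $h(\tilde z)$ is not a zero-divisor,
and $\bar w = 0$ is automatic because $f(\gamma) = 0$.
\hfill$\Box$

\vspace{.2in}

\noindent
{\bf Step 3: Division with remainder.}
Let $e$ be the order of $h(\gamma)^2$.  For a $k$-algebra $R$, let
$Y(R)$ be the set of pairs $(q,p)$, where $q \in R[t]$ is monic of
degree $e$, the entries of $p \in R[t]^N$ have degree $< e$, and
\begin{equation}\label{model}
f(p) \equiv 0, \qquad h(p)^2 \equiv 0 \pmod q.
\end{equation}
The coefficients of the remainders in (\ref{model}) are polynomials in
the coefficients of $q$ and $p$.  So $Y$ is a closed subscheme of
$\A^{e(N+1)}$.  Write $\gamma = p_0 + t^e \xi_0$ with $\deg p_0 < e$,
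and let $y = (t^e, p_0) \in Y(k)$.

\begin{lemma}\label{division}
The formula $(q, p, \xi) \mapsto z = p + q \, \xi$ defines a bijection
$$Y_y(A) \times (\xi_0 + \fm[[t]]^N) \to T(A),$$
under which $(q) = (h(z)^2)$.
\end{lemma}

\noindent
{\bf Proof:}  Start from $(q,p,\xi)$.  Then $\bar z = \gamma$ and
$z \equiv p$ modulo $q$, so $q$ divides $f(z)$ and $h(z)^2$.  The
quotient $h(z)^2/q$ is a unit, because its reduction $h(\gamma)^2/t^e$
is one.  Hence $(q) = (h(z)^2)$, and $z \in T(A)$.

Conversely, let $z \in T(A)$.  Lemma \ref{weier} gives a unique monic
$q$ of degree $e$ with $(q) = (h(z)^2)$, and then a unique expression
$z = p + q\xi$ with $\deg p < e$.  These data reduce to
$(t^e, p_0, \xi_0)$.  Since $p \equiv z$ modulo $q$, the congruences
(\ref{model}) hold in $A[[t]]$.  By the uniqueness of remainders in
Lemma \ref{weier} (i), they hold in $A[t]$.
\hfill$\Box$

\vspace{.2in}

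\noindent
{\bf Step 4: Removing the extra variables.}
Steps 2 and 3 show that
\begin{equation}\label{stable}
L \times \cL(\A^l)_0 \; \cong \; T \; \cong \; Y_y \times D^\infty.
\end{equation}
We now cut a copy of $L$ out of the right-hand side by fixing some of
the coefficients of $p$ and $\xi$.  Let $J$ index these coefficients,
and let $\delta_q : A[[t]]^N \to A^J$ be the invertible matrix of
division by $q$, which sends $p + q\xi$ to $(p, \xi)$.

Fix $z \in L(A)$.  By the last claim of Lemma \ref{change}, all the
points $\Phi(z,v)$ have the same polynomial $q$.  Their remaining
coordinates are therefore affine-linear in $v$:
$$(p, \xi) = \delta_q(z) + Pv, \qquad
P = \delta_q \circ h(z) \, G(z).$$
The reduction $\bar P = \delta_{t^e} \circ h(\gamma) \, G(\gamma)$
depends on neither $z$ nor $A$.  It is injective, because
$f'(\gamma) \, G(\gamma) = h(\gamma) \cdot {\rm Id}$ and
$h(\gamma) \neq 0$.  Let $\Sigma \subset J$ be the subset given by
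Lemma \ref{rows}.  Then there is exactly one $v \in A[[t]]^l$ for
which $\delta_q(z) + Pv$ has the same $\Sigma$-coordinates as
$(p_0, \xi_0)$.  Reducing modulo $\fm$ gives
$\bar P_\Sigma \bar v = 0$, so this $v$ lies in $\fm[[t]]^l$.

Thus each fiber of the projection $T(A) \to L(A)$ contains exactly one
point whose $\Sigma$-coordinates are those of $(p_0, \xi_0)$.  Fixing
these coordinates in $Y_y \times D^\infty$, we obtain
$$L \cong Y'_y \times D^I.$$
Here $Y' \subset Y$ is the closed subscheme obtained by fixing the
chosen coefficients of $p$, and $I$ is the countable set of
coefficients of $\xi$ which remain free.

Finally, the tangent space of $L$ is the kernel of
$f'(\gamma) : k[[t]]^N \to k[[t]]^l$.  It is infinite-dimensional over
$k$, since $l < N$.  The tangent space of $Y'_y$ is
finite-dimensional, so $I$ is infinite.  This proves Theorem
\ref{main}, with the scheme $Y'$.
\hfill$\Box$

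\begin{rmk}\label{explicit}
{\em  The scheme $Y$ itself also works, so $\Sigma$ never has to be
computed.  Indeed, $L$ has a factor $D^\infty$, which absorbs
$\cL(\A^l)_0$.  Hence (\ref{stable}) gives
$L \cong Y_y \times D^\infty$.  A point $(q,p)$ of $Y$ is a divisor
$E = \{ q = 0 \}$ with a map $p : E \to \{ f = h^2 = 0 \}$, which is
the description announced in the introduction.}
\end{rmk}

\section{Examples}

In both examples $h$ is a linear form and $h(\gamma) = t$, so $e = 2$.
For $(q,p) \in Y_y(A)$ we can write uniquely $h(p) = \lambda s$, where
$s = t - \alpha$, $\alpha \in \fm$, and $\lambda \in 1 + \fm$.  The
second congruence in (\ref{model}) then says that $q = s^2$.

\vspace{.1in}

\noindent
{\bf Example 1.}  Take $f = z_1 z_2 - g(z_3, \dots, z_N)$ with
$g(0) = 0$, the arc $\gamma = (t, 0, \dots, 0)$, and
$h = \partial f / \partial z_2 = z_1$.  Write
$p = (\lambda s, \, a_0 + a_1 s, \, b_0 + b_1 s)$, where $b_0$ and
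$b_1$ have $N-2$ entries.  The first congruence in (\ref{model})
becomes
$$g(b_0) = 0, \qquad \lambda a_0 = g'(b_0) \, b_1.$$
The second of these equations eliminates $a_0$.  So $Y_y$ is $D^{N+1}$
times the formal neighborhood of the origin in $\{ g = 0 \}$.  This
recovers the example in [Dr1] and, when $g$ is a sum of squares,
Examples 1 and 2 of [GK].

\vspace{.1in}

\noindent
{\bf Example 2.}  The square on $h$ cannot be dropped.  Take the node
$f = z_2 (z_1 - z_2)$, the arc $\gamma = (t, 0)$, and
$h = \partial f / \partial z_2 = z_1 - 2 z_2$.  On a deformation of
$\gamma$, the series $z_1 - z_2$ is not a zero-divisor, so $z_2 = 0$.
Hence $\cL(X)_\gamma \cong D^\infty$.  To compare with Remark
\ref{explicit}, write the second entry of $p$ as $a_0 + a_1 s$.  Since
$f = z_2 (h + z_2)$, the equations of $Y_y$ are
$$a_0^2 = 0, \qquad a_0 \, (\lambda + 2 a_1) = 0.$$
They amount to $a_0 = 0$, so $Y_y \cong D^3$ is smooth, as it must be.
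With $h$ in place of $h^2$ we would get the non-reduced scheme
$\A^1 \times \Spec k[z_2]/(z_2^2)$.

\end{document}
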